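\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Def}{Definition}[section]
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\nb}{\bar\nabla}
\newcommand{\hook}{\,\lrcorner\,}
\newcommand{\uloc}{\mathrm{ul}}

\begin{document}

\title{Mean curvature flow of Lagrangian submanifolds with stable conical
singularities by the energy method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of Behrndt's theorem that a Lagrangian
submanifold of an almost Calabi--Yau manifold, with conical singularities
modelled on stable special Lagrangian cones, can be evolved for a short time by
generalized Lagrangian mean curvature flow while keeping its singularities. We
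take the Laplacian of the Lagrangian angle as the unknown. The flow then becomes
a quasilinear equation in a Hilbert space, which is solved by an energy estimate
and a contraction. No heat kernel is needed. The proof also shows that the flow,
the singular points and the tangent cones are smooth in time for $t>0$.
\end{abstract}

\section{Introduction}
\subsection{Lagrangian mean curvature flow and conical singularities}

Special Lagrangian submanifolds of a Calabi--Yau manifold minimize volume, and
Smoczyk \cite{Smoczyk} showed that mean curvature flow preserves the Lagrangian
condition. This makes the flow a natural tool for finding them; see Joyce
\cite{JoyceConj} for a conjectural picture. By the work of Neves \cite{Neves}
singularities cannot be avoided, so one has to be able to start the flow from a
singular Lagrangian.

Some conical singularities can be smoothed out at once by an expander, as in the
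work of Begley and Moore \cite{BM} and Ghosh \cite{Ghosh}. Behrndt \cite{B}
proved that a singularity modelled on a stable special Lagrangian cone can be
carried along by the flow, with the vertex moving and the cone rotating. His
proof, outlined in \cite{B} and detailed in \cite{Bthesis}, is the only one we
know. It starts from Mooers' construction of the conical heat kernel
\cite{Mooers}, extends it to operators of Laplace type, and deduces maximal
$L^p$-regularity in weighted spaces with discrete asymptotics \cite{Bheat}. These
asymptotics are then matched with the motion of the cones, and the heat kernel is
used once more to improve the rate of decay. Other evolution equations on conical
spaces have been treated with heat kernels or the cone calculus; see Mazzeo,
Rubinstein and Sesum \cite{MRS} and Schrohe \cite{Schrohe}.

\subsection{Results and overview}

We prove Behrndt's theorem, Theorem \ref{Main} below, without this parabolic
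theory. The idea can be seen in the model equation $\partial_tu=\Delta u$ on a
cone of dimension $m\geq3$. The potential $u$ of the flow has the form
\[
u=\text{constant}+\text{translation}+\text{rotation}+O(r^\gamma),
\qquad 2<\gamma<3,
\]
and the difficulty is to control the first three terms. All three are annihilated
by $\Delta^2$. So $y=\Delta^2u$ is a solution of the heat equation of size
$O(r^{\gamma-4})$, with no expansion to keep track of. Its energy space has weight
$\gamma-3\in(2-m,0)$, and at such weights one integration by parts shows that
$-\Delta$ is coercive up to a lower order term. Stability of the cone says that
$u\mapsto y$ has index zero, so $u$ can be recovered from $y$ by elliptic theory.

The nonlinear version of $\Delta^2u$ is the Laplacian of the Lagrangian angle.
With lower order corrections it is a coordinate on the space of singular
Lagrangians, and in this coordinate the flow is a quasilinear equation of the
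classical variational kind. The analytic results quoted in the proof are the
Fredholm theory of the Laplacian on conical manifolds, Lions' existence theorem
for coercive operators, and interior Schauder estimates.

One point of the statement needs care. In \cite{B} the flow is a
``$W^{1,p}$-one-parameter family'' on $(0,T)$, with $p$ large, that is continuous
up to $t=0$, and higher regularity in time is left open. Our families are smooth
on $(0,T)$, hence locally $W^{1,p}$ for every $p$, and continuous up to $t=0$.
Moreover the paths of the singular points are $W^{1,2}$ up to $t=0$. The function
spaces in \cite{B} suggest the further claim that these paths are $W^{1,p}$ up to
$t=0$ for large $p$. We do not make that claim: Proposition \ref{Sharp} shows that
it fails for every $p>2$, in a class of flows that contains those of \cite{B}.

Section \ref{S2} recalls the flow. Section \ref{S3} contains the energy estimate
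and an abstract existence result. In Section \ref{S4} we parametrize the
Lagrangians near the initial one, and in Section \ref{S5} we prove the theorem.

\subsection{Acknowledgement of sources}

The reduction of the flow to a scalar equation with moving singular points,
including the treatment of the Maslov class, is Behrndt's \cite{B}. The conical
neighbourhoods, the use of stability in an index count, and the method of Lemma
\ref{Decay} come from Joyce's work on special Lagrangians \cite{J1,J2}. Writing
nearby cones as homogeneous graphs goes back to Allard and Almgren \cite{AA}.
Differentiating a fully nonlinear equation until it is quasilinear is a classical
device. Proposition \ref{Abstract} combines the contraction scheme of Cl\'ement
and Li \cite{CL} with Angenent's rescaling of time \cite{Angenent}. What we add is
the choice of unknown, and the observation that it places the problem in the
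coercive range of weights.

\section{Generalized Lagrangian mean curvature flow}\label{S2}

Throughout, $(M,J,\omega,\Omega)$ is an almost Calabi--Yau manifold of complex
dimension $m\geq3$. Thus $g=\omega(\cdot,J\cdot)$ is a K\"ahler metric and
$\Omega$ is a nowhere vanishing holomorphic $m$-form. Define $\psi$ by
$|\Omega|=2^{m/2}e^{m\psi}$, and let $\omega',\Omega'$ be the standard forms on
$\C^m$. A Lagrangian embedding $F:L\to M$ has a Lagrangian angle
$\theta(F):L\to\R/\pi\mathbb Z$, given by
$F^*\Omega=e^{i\theta(F)+m\psi}\dd V_{F^*g}$. Its generalized mean curvature is
$K=\vec H-m(\nabla\psi)^\perp$, and we write $\Delta_F$ for the Laplacian of
$F^*g$. A family of Lagrangians evolves by \emph{generalized Lagrangian mean
curvature flow} if $(\partial_tF)^\perp=K$. We need two well known identities.

\begin{Lem}\label{Var}
We have $F^*(K\hook\omega)=-\dd\theta(F)$. Under a Lagrangian variation of $F$
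with normal part $J\nabla z$ and tangential part $\tau$, the angle has derivative
$\Delta_Fz+m\,\dd\psi(\nabla z)+\dd\theta(\tau)$.
\end{Lem}

\begin{proof}
As $\Omega$ is holomorphic, $\nabla\Omega=2m\,\partial\psi\otimes\Omega$. Let
$e_j$ be an orthonormal tangent frame. Differentiating
$\Omega(e_1,\dots,e_m)=e^{i\theta+m\psi}$ in a direction $X$ gives
\[
X(\theta)=\textstyle\sum_jg(\nabla_Xe_j,Je_j)-m\,\dd\psi(JX).
\]
The sum is $g(\vec H,JX)$ if $X$ is tangent, and $\Delta_Fz$ if $X=J\nabla z$.
\end{proof}

Hence the flow equation is equivalent to
\begin{equation}\label{Flow}
F^*(\partial_tF\hook\omega)=-\dd\theta(F).
\end{equation}

\section{Parabolic equations on manifolds with conical singularities}\label{S3}

Let $L$ be a connected $m$-manifold that is the union of a compact set and
disjoint ends $S_i=\Sigma_i\times(0,r_0)$, $i=1,\dots,n$, where $(\Sigma_i,h_i)$
is a closed connected Riemannian manifold. Write $(\sigma,r)$ for points of $S_i$
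and put $s=\log r$. Fix a metric $\bar g$ on $L$ equal to the cylinder metric
$\dd s^2+h_i$ on $S_i$, a positive function $\rho$ equal to $r$ on the ends, and
functions $\chi_i$ supported in $S_i$ and equal to $1$ for $r\leq r_0/2$. Norms
of tensors and the connection $\nb$ are those of $\bar g$. In this section
$\Delta$ is the Laplacian of a metric $g_L$ such that $r^{-2}g_L-\bar g$ and all
its derivatives are $O(r^\epsilon)$ on the ends, for some $\epsilon>0$.

\subsection{Weighted Sobolev spaces and the Laplace operator}

Put $H^j_\delta=\rho^\delta H^j(L,\bar g)$, and for $\delta>0$ put
$\hat H^j_\delta=H^j_\delta\oplus\operatorname{span}\{\chi_1,\dots,\chi_n\}$. Let
$H^j_\uloc$ be the space of functions or tensors whose $H^j$-norms on the unit
balls of $\bar g$ are bounded. The following facts are obtained by applying the
usual Sobolev, Rellich and interpolation theorems on each unit ball.
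\begin{itemize}
\item[(W1)] $H^j_0\subset H^j_\uloc\subset H^j_\delta$ for $\delta<0$. If $j>m/2$,
then $H^j_\uloc$ is a Banach algebra of bounded continuous functions, and it
multiplies $H^l_\delta$ for $0\leq l\leq j$ and all $\delta$. Composition with a
smooth function with bounded derivatives is then a smooth map of $H^j_\uloc$.
\item[(W2)] If the coefficients $c_q$ tend to zero on the ends with all
derivatives, then $\rho^{-d}\sum_{q<l}c_q\nb^q$ is a compact operator
$H^{j+l}_\delta\to H^j_{\delta-d}$.
\item[(W3)] If $f\in H^0_\delta$ and, for some fixed $\delta_0$, every derivative
of $f$ is $O(\rho^{\delta_0})$, then $|\nb^jf|=O(\rho^{\delta'})$ for all $j$ and
all $\delta'<\delta$.
\end{itemize}

Let $\mathcal D_i$ be the set of orders of the nonzero homogeneous harmonic
functions on the cone over $\Sigma_i$. It is discrete and does not meet $(2-m,0)$.
Let $N_i(\delta)$ be the dimension of the span of those with order in
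$[0,\delta]$, so that $N_i(\delta)=0$ for $\delta<0$. The next theorem is due to
Lockhart and McOwen \cite{LM}; see \cite[Thms 2.11, 2.12, 2.14, 2.15]{J1}.

\begin{Thm}\label{Fredholm}
{\rm(i)} If $\delta>2-m$ lies in no $\mathcal D_i$ and $j\geq0$, then
$\Delta:H^{j+2}_\delta\to H^j_{\delta-2}$ is Fredholm of index
$-\sum_iN_i(\delta)$.

{\rm(ii)} Let $\delta<\delta'$ and $[\delta,\delta']\cap\mathcal D_i=\emptyset$.
If $f\in H^2_\delta$ is supported in $S_i$ and $\Delta f\in H^0_{\delta'-2}$, then
$f\in H^2_{\delta'}$.
\end{Thm}

\noindent Part (ii) expresses that the kernel and cokernel do not change when the
weight on $S_i$ moves from $\delta$ to $\delta'$.

\subsection{The energy estimate}

Fix $\gamma\in(2,3)$ and an integer $k>m/2$, and set
\begin{equation}\label{Triple}
X_1=H^{k+1}_{\gamma-3}\quad\subset\quad X_0=H^k_{\gamma-4}\quad\subset\quad
X_{-1}=H^{k-1}_{\gamma-5}.
\end{equation}
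Smooth functions of compact support are dense in all three spaces.

\begin{Lem}\label{Energy}
There are constants $\Lambda,c>0$ and an equivalent inner product
$\langle\cdot,\cdot\rangle$ on $X_0$ that extends to a pairing identifying
$X_{-1}$ with $X_1^*$, such that
\[
\langle(\Lambda-\Delta)y,y\rangle\geq c\|y\|_{X_1}^2\quad\text{for }y\in X_1.
\]
Moreover $\Lambda-\Delta:X_1\to X_{-1}$ is an isomorphism.
\end{Lem}

\begin{proof}
Let $(\cdot,\cdot)$ be the $L^2$-product of $\bar g$, and for $\epsilon>0$ put
\[
\langle f,f'\rangle=(\rho^{4-\gamma}f,\rho^{4-\gamma}f')
+\epsilon\bigl(\nb^k(\rho^{4-\gamma}f),\nb^k(\rho^{4-\gamma}f')\bigr).
\]
Moving one derivative and one power of $\rho$ from one factor to the other shows
that this extends continuously to $X_{-1}\times X_1$.

Let $y$ be smooth of compact support, and put $\tilde y=\rho^{3-\gamma}y$ and
$D=\rho^{5-\gamma}\Delta\rho^{\gamma-3}$. The operator $D$ is uniformly elliptic
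for $\bar g$. On $S_i$ its coefficients converge, with all derivatives, to those of
\[
\partial_s^2+\Delta_{h_i}+(m+2\gamma-8)\partial_s-c_0,
\qquad c_0=(3-\gamma)(m+\gamma-5).
\]
Since $m\geq3$ and $2<\gamma<3$, we have $c_0>0$. Now integrate by parts. The
first order term contributes only through the divergence of its coefficient, which
tends to zero, so
\[
-(D\tilde y,\tilde y)\geq\tfrac12c_0\|\tilde y\|_{L^2}^2
-C\|\rho\tilde y\|_{L^2}^2.
\]
At order $k$ all commutator terms are bounded by
$C\|\tilde y\|_{H^{k+1}}\|\tilde y\|_{H^k}$, so ellipticity and interpolation give
\[
-\bigl(\nb^k(\rho^{-1}D\tilde y),\nb^k(\rho\tilde y)\bigr)
\geq c_1\|\tilde y\|_{H^{k+1}}^2-C_1\|\tilde y\|_{L^2}^2.
\]
The first left hand side plus $\epsilon$ times the second is
$-\langle\Delta y,y\rangle$. Taking $\epsilon=c_0/2C_1$ and $\Lambda=C$ proves the
inequality.

By the Lax--Milgram lemma the composite
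$X_1\xrightarrow{\Lambda-\Delta}X_{-1}\to X_1^*$ is an isomorphism. The first arrow
is thus injective, and it has index zero by Theorem \ref{Fredholm}(i) and (W2).
Hence both arrows are isomorphisms.
\end{proof}

\subsection{Quasilinear equations}

The next result holds for any Gelfand triple of separable Hilbert spaces.

\begin{Prop}\label{Abstract}
Let $\mathcal A$ and $f$ be smooth maps from a neighbourhood of $(0,y_0)$ in
$\R\times X_0$ to $\mathcal L(X_1,X_{-1})$ and $X_{-1}$ respectively. Suppose that
$\mathcal A_0=\mathcal A(0,y_0)$ satisfies
\begin{equation}\label{Garding}
-\langle\mathcal A_0y,y\rangle\geq c\|y\|_{X_1}^2-C\|y\|_{X_0}^2
\end{equation}
with $c>0$. Then for some $T>0$ there is
\[
y\in L^2(0,T;X_1)\cap C([0,T];X_0)\cap C^\infty((0,T);X_0)
\]
with $y(0)=y_0$ and $\dot y=\mathcal A(t,y)y+f(t,y)$ for almost every $t$.
\end{Prop}

\begin{proof}
Let $\mathcal W=L^2(0,T;X_1)\cap H^1(0,T;X_{-1})\cap C([0,T];X_0)$, with the sum of
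the three norms. Lions' theorem \cite[Ch.~3, \S4]{Lions} states that, under
\eqref{Garding}, the problem $\dot y-\mathcal A_0y=h$, $y(0)=y_0$ has a unique
solution in $\mathcal W$ for each $h\in L^2(0,T;X_{-1})$, depending continuously
on $h$. Write it as $y_*+Sh$ with $S$ linear. Extending $h$ by zero shows that
$\|S\|$ is bounded independently of $T\leq1$.

Given a small $\epsilon>0$, choose $T\leq\epsilon^4$ so that
$\|y_*\|_{L^2(X_1)}+\sup_t\|y_*-y_0\|_{X_0}\leq\epsilon$. For
$|\kappa-1|<\epsilon$ and $\|y-y_*\|_{\mathcal W}\leq\epsilon$ put
\[
\Gamma_\kappa(y)=y_*+S\bigl[(\kappa\mathcal A(\kappa t,y)-\mathcal A_0)y
+\kappa f(\kappa t,y)\bigr].
\]
This is smooth in $(\kappa,y)$, because $\mathcal A$ and $f$ depend on $y$ only as
an element of $C([0,T];X_0)$. We have
$\|\kappa\mathcal A(\kappa t,y)-\mathcal A_0\|\leq C\epsilon$ and
$\|y\|_{L^2(X_1)}\leq2\epsilon$. Therefore
$\|\Gamma_\kappa(y)-y_*\|_{\mathcal W}\leq C\epsilon^2$ and
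$\|\dd\Gamma_\kappa\|\leq C\epsilon$. So for small $\epsilon$ there is a unique
fixed point $y_\kappa$ in the ball. It lies in the interior and is smooth in
$\kappa$, and $y_1$ solves the equation.

For $\kappa<1$ close to $1$, the function $t\mapsto y_1(\kappa t)$ lies in the ball
and is fixed by $\Gamma_\kappa$. Hence $y_1(\kappa t)=y_\kappa(t)\in X_0$ is smooth
in such $\kappa$, for every $t\in(0,T]$. Thus $y_1\in C^\infty((0,T);X_0)$.
\end{proof}

\section{Lagrangian submanifolds with conical singularities}\label{S4}
\subsection{Stable cones and conical singularities}

Let $C_i\subset\C^m$ be a special Lagrangian cone, that is, a Lagrangian cone of
constant angle, with closed connected link $\Sigma_i$ and a singularity at $0$. Let
$\iota_i$ be the inclusion of $C_i'=C_i\setminus\{0\}=\Sigma_i\times(0,\infty)$,
and let $G_i\subset SU(m)$ be the stabilizer of $C_i$. Real linear functions on
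$\C^m$ restrict injectively to harmonic functions on $C_i'$, and the moment maps of
$\mathfrak{su}(m)$ give $m^2-1-\dim G_i$ independent harmonic functions of order
two \cite[Prop.~3.5]{J2}. The cone is \emph{stable} \cite[Def.~3.6]{J2} if these
and the constants span all homogeneous harmonic functions with order in $[0,2]$.

\begin{Def}\label{CS}
Let $x_1,\dots,x_n\in M$ be distinct, and let $A_i:\C^m\to T_{x_i}M$ be unitary
isomorphisms. Choose Darboux charts $\Upsilon_i$, defined on a ball in $\C^m$ and
with disjoint images, such that $\Upsilon_i(0)=x_i$ and $\dd\Upsilon_i(0)=A_i$. A
Lagrangian embedding $F:L\to M\setminus\{x_1,\dots,x_n\}$ has conical singularities
at the $x_i$, with cones $C_i$, isomorphisms $A_i$ and rates $\nu_i\in(2,3)$, if
$L$ has ends $S_i\cong\Sigma_i\times(0,r_0)$ as in \S\ref{S3} on which
\begin{equation}\label{Cone}
|\nb^j(\Upsilon_i^{-1}\circ F-\iota_i)|=O(r^{\nu_i-1})\quad\text{for all }j\geq0.
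\end{equation}
\end{Def}

\noindent In the cone metric, which is used in \cite{B}, these bounds read
$O(r^{\nu_i-1-j})$. They do not depend on the choice of $\Upsilon_i$, since
$\nu_i<3$. The metric $F^*g$ is of the kind considered in \S\ref{S3}.

\subsection{Lagrangian neighbourhoods}

Weinstein \cite[Thm 7.1]{Weinstein} showed that a Lagrangian foliation transverse
to a Lagrangian submanifold is, near that submanifold, the image of the fibres of
its cotangent bundle under a unique symplectomorphism extending the identity.
Following \cite[\S4]{J1}, apply this to the affine normal spaces of $C_i'$. We get
a symplectic embedding
\[
\Phi_i:\{\alpha\in T^*C_i':|\alpha|<\zeta r^2\}\longrightarrow\C^m
\]
extending $\iota_i$, for some $\zeta>0$. By uniqueness it commutes with dilations:
$r^{-1}\Phi_i(\alpha)$ depends only on $\sigma$ and $r^{-2}\alpha$. Here and below,
tensors at different values of $r$ are identified by translation in $s$.

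\begin{Lem}\label{Nbhd}
Let $F$ be as in Definition \ref{CS}. After shrinking and reparametrizing the ends,
there are functions $a_i$ on $S_i$ with $|\nb^ja_i|=O(r^{\nu_i})$ for all $j$, and
a symplectic embedding $\Phi$ of $\{\alpha\in T^*L:|\alpha|<\zeta'\rho^2\}$ into
$M\setminus\{x_1,\dots,x_n\}$ extending $F$, such that
$\Phi(\alpha)=\Upsilon_i\Phi_i(\dd a_i+\alpha)$ over $S_i$.
\end{Lem}

\begin{proof}
By \eqref{Cone}, the projection of $\Phi_i^{-1}\Upsilon_i^{-1}F$ to $C_i'$ differs
from the identity by $O(r^{\nu_i-2})$, with all derivatives. So near $r=0$ the image
of $\Phi_i^{-1}\Upsilon_i^{-1}F$ is the graph of a closed one-form $\alpha_i$ with
$|\nb^j\alpha_i|=O(r^{\nu_i})$. Its primitive is
$a_i=\int_0^r\alpha_i(\partial_r)\,\dd r$. The stated formula now defines $\Phi$
over the ends.

The Lagrangian complements of a Lagrangian subspace form an affine space. So a
partition of unity extends $\Phi$ from smaller ends to a neighbourhood of the whole
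zero section, as a map that is symplectic along the zero section. Moser's argument,
with the primitive given by contracting the fibres, makes it symplectic without
changing it over these ends. It is injective over each end, and the rest of $F(L)$
is compact and misses the $x_i$. Hence it is injective for small $\zeta'$.
\end{proof}

\subsection{Moving the points and rotating the cones}\label{Motions}

We move the singular points by symplectomorphisms of $M$.

\begin{Lem}\label{Move}
For small $\xi=(\xi_1,\dots,\xi_n)\in\C^{mn}$ there is a smooth family of
symplectomorphisms $\Psi_\xi$ of $M$, compactly supported in the charts
$\Upsilon_i$, such that $\Psi_0$ is the identity,
$\Psi_\xi(x_i)=\Upsilon_i(\xi_i)$, and $\dd\Psi_\xi(x_i)$ is unitary.
\end{Lem}

\begin{proof}
The matrix $\mathsf g$ of $\Upsilon_i^*g$ at $\xi_i$ is symmetric, symplectic and
close to the identity. So $\mathsf g^{-1/2}=\exp(-\frac12\log\mathsf g)$ is the
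time-one map of a quadratic Hamiltonian. Translation by $\xi_i$ is the time-one map
of a linear Hamiltonian. Cut off both Hamiltonians and compose the time-one maps.
Near $0$ the result is $x\mapsto\xi_i+\mathsf g^{-1/2}x$, as required.
\end{proof}

For $\eta\in\C^{mn}=\R^{2mn}$, the one-form
$\Psi_\xi^*(\partial_\eta\Psi_\xi\hook\omega)$ is closed and supported in disjoint
balls. We may therefore write
\begin{equation}\label{Ham}
\Psi_\xi^*(\partial_\eta\Psi_\xi\hook\omega)=-\dd(\eta\cdot h_\xi),
\end{equation}
where $h_\xi:M\to\R^{2mn}$ vanishes outside the balls and is smooth in $\xi$. The
differential of $\eta\cdot h_0\circ\Upsilon_i$ at $0$ is $-\omega'(\eta_i,\cdot)$.

We rotate the cones by changing the potential. An element of $U(m)$ near the
identity that preserves $C_i$ preserves its angle, and so lies in $G_i$. Let
$\mathfrak b_i$ be a complement in $\mathfrak u(m)$ of the Lie algebra of $G_i$,
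and put $\mathfrak b=\bigoplus_i\mathfrak b_i$. For small $b_i\in\mathfrak b_i$,
the cone $e^{b_i}C_i'$ is the image under $\Phi_i$ of the graph of a closed
one-form $\alpha$ that is homogeneous of order two. Then $\alpha=\dd q_{b_i}$ for
$q_{b_i}=\frac12\alpha(r\partial_r)$. The function $q_{b_i}$ is homogeneous of
order two and smooth in $b_i$, and $q_0=0$. The derivative of
$b_i\mapsto q_{b_i}$ at $0$ is injective, because an element of its kernel is a
vector field tangent to $C_i'$.

\section{Mean curvature flow with stable conical singularities}\label{S5}
\subsection{Setting up the problem}\label{Setup}

From now on $F_0:L\to M$ is as in Definition \ref{CS}, with stable cones. Let
$\Phi$ and $a_i$ be given by Lemma \ref{Nbhd}, and put $\Delta=\Delta_{F_0}$. Fix
$\gamma$ with $2<\gamma<\nu_i$ and $(2,\gamma]\cap\mathcal D_i=\emptyset$ for all
$i$. We use the spaces \eqref{Triple} and the constant $\Lambda$ of Lemma
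\ref{Energy}. Since $\dim\mathfrak b_i=m^2-\dim G_i$, stability and Theorem
\ref{Fredholm}(i) give the following indices for
$\Delta:H^{j+2}_\delta\to H^j_{\delta-2}$.
\begin{equation}\label{Index}
\begin{array}{c|cccc}
\delta&\gamma-3&\gamma-2&\gamma-1&\gamma\\ \hline
\text{index}&0&-n&-n-2mn&-2mn-\dim\mathfrak b
\end{array}
\end{equation}
This is our only use of stability.

The angle $\theta(F_0)$ has a limit on each end. After shrinking the ends we can
choose a smooth $\vartheta:L\to\R$ that lifts it on each $S_i$. Then
$\beta=\dd\theta(F_0)-\dd\vartheta$ is closed and vanishes on the ends. Suppose that
$t$, $\xi$, $\rho^{-2}\nb u$ and $\rho^{-2}\nb^2u$ are uniformly small, and define
\begin{gather*}
F=\Psi_\xi\circ\Phi\circ(\dd u+t\beta),\qquad
\Xi=h_\xi\circ\Phi\circ(\dd u+t\beta),\\
\Theta=\vartheta+\bigl(\theta(F)-\theta(F_0)\bigr),
\end{gather*}
where the bracket is lifted to a small real function. Then $F$ is a Lagrangian
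embedding and $\dd\theta(F)=\dd\Theta+\beta$. If $\xi$ and $u$ depend on $t$, then
\eqref{Ham} gives
$F^*(\partial_tF\hook\omega)=-\dd(\dot u+\dot\xi\cdot\Xi)-\beta$. Hence
\eqref{Flow} holds as soon as
\begin{equation}\label{Scalar}
\dot u+\dot\xi\cdot\Xi=\Theta.
\end{equation}

We use a space $E$ of positions and a space $Z$ of velocities,
\[
E=\C^{mn}\times\mathfrak b\times\hat H^{k+4}_\gamma,\qquad
Z=\C^{mn}\times\hat H^{k+3}_{\gamma-1}.
\]
To a small $w=(\xi,b,v)\in E$ we associate
\[
\pi(w)=(\xi,u)\in Z,\qquad u=v+\textstyle\sum_i\chi_iq_{b_i}.
\]
The map $\pi$ is smooth, since $\gamma-1<2$. Its derivative at $0$ is injective,
since $\chi_iq\notin\hat H^{k+4}_\gamma$ when $q\neq0$ is homogeneous of order two.
Through $\pi$ we regard $F$, $\Theta$ and $\Xi$ as functions of $(t,w)$.

Now put
\[
Y=(\Lambda-\Delta_F)\Theta,\qquad P(\eta,z)=(\Lambda-\Delta_F)(z+\eta\cdot\Xi).
\]
Applying $\Lambda-\Delta_F$ to \eqref{Scalar} turns it into $P(\dot\xi,\dot u)=Y$.
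Finally, $Y$ is a fourth order differential expression in $u$, and we denote its
linearization in $(\xi,u)$ by
\[
B(\eta,z)=(\partial_\xi Y)\eta+(\partial_uY)z.
\]

\subsection{Smoothness of $Y$, $P$ and $B$}\label{Smoothness}

All the nonlinear estimates follow from scaling. On $S_i$ put $U=a_i+u$ and
$j^lU=r^{-2}(\nb U,\dots,\nb^lU)$. Let $N$ be a smooth pointwise function of $t$,
$\xi$, the point of $L$, and $\nb u,\dots,\nb^lu$. We say that $N$ has \emph{type}
$(l,d)$ if on each end
\[
N=r^d\,\mathsf N(r,\sigma,\xi,j^lU)\quad\text{with $\mathsf N$ smooth up to }r=0.
\]
Its \emph{flat model} is $r^d\,\mathsf N(0,\sigma,\xi,j^lU)$. Taking a product adds
the values of $d$, and applying $\nb$ raises $l$ by one. Both operations commute
with passing to the flat model.

\begin{Lem}\label{Types}
Let $N$ have type $(l,d)$ with $l\leq4$. Then $(t,w)\mapsto\rho^{-d}N$ is a smooth
map from a neighbourhood of $0$ in $\R\times E$ to $H^{k+4-l}_\uloc$. If the flat
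model vanishes whenever $U=q_{b_i}$, then $(t,w)\mapsto N$ is smooth with values in
$H^{k+4-l}_{d+\gamma-2}$.
\end{Lem}

\begin{proof}
The first claim follows from (W1), since $j^lU\in H^{k+4-l}_\uloc$ is smooth in
$w$. For the second, note that $U=q_{b_i}+a_i+v$ for $r\leq r_0/2$. Integrating the
derivative of $\mathsf N$ along the segment from $(0,j^lq_{b_i})$ to $(r,j^lU)$
gives
\[
r^{-d}N=r\,\mathsf N_1+j^l(a_i+v)\cdot\mathsf N_2,
\]
where $\mathsf N_1,\mathsf N_2$ are smooth functions of
$(r,\sigma,\xi,b_i,j^l(a_i+v))$. By (W1) they are smooth in $w$ with values in
$H^{k+4-l}_\uloc$. The factors $r$ and $j^l(a_i+v)$ lie in $H^{k+4-l}_{\gamma-2}$,
because $\gamma<\nu_i<3$, and they are affine in $v$.
\end{proof}

\begin{Prop}\label{Smooth}
Near $0\in\R\times E$, the following depend smoothly on $(t,w)$:
\begin{gather*}
Y\in X_0,\qquad\Theta,\Xi\in X_1,\qquad\Delta_F\in\mathcal L(X_1,X_{-1}),\\
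P\in\mathcal L(Z,X_1),\qquad B\in\mathcal L(Z,X_{-1}).
\end{gather*}
Moreover $\partial_wY=B\circ\dd\pi$.
\end{Prop}

\begin{proof}
On $S_i$ we have $F=\Psi_\xi\Upsilon_i\Phi_i(\dd U)$, and $\Phi_i(\dd U)$ has type
$(1,1)$ because $\Phi_i$ commutes with dilations. The coefficients of $g$ and
$\Omega$ in the chart $\Psi_\xi\Upsilon_i$, and of $\dd h_\xi$ in the chart
$\Upsilon_i$, are smooth, and passing to the flat model freezes them at the origin.
There $g$ is Euclidean and $\Omega$ is a multiple of $\Omega'$, by Lemma
\ref{Move}. Hence $\rho^{-2}F^*g$, $\Theta$ and $\Xi$ have type $(2,0)$, and
$\dd\Xi$ has type $(2,1)$. The flat models of $F^*g$, $\dd\Theta$ and $\dd\Xi$
belong to the Lagrangian $\Phi_i(\dd U)$ in Euclidean $\C^m$. They are its metric,
the differential of its angle, and the differentials of linear functions restricted
to it.

It follows that $\Delta_F=\rho^{-2}(c_2\nb^2+c_1\nb)$ with $c_j$ of type $(3,0)$,
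that $Y$ has type $(4,-2)$, and that $(\Lambda-\Delta_F)\Xi$ has type $(3,-1)$. The
terms with $\Lambda$ do not contribute to the last two flat models. These vanish for
$U=q_{b_i}$, since on the cone $e^{b_i}C_i$ the angle is constant and linear
functions are harmonic. By Lemma \ref{Types}, both $Y\in X_0$ and
$(\Lambda-\Delta_F)\Xi\in X_1$ are smooth in $(t,w)$. Hence so is
$\partial_\xi Y\in X_0$.

Finally, $(\partial_uY)z=\rho^{-4}\sum_{j=1}^4c_j'\nb^jz$ with $c_j'$ of type
$(4,0)$. By Lemma \ref{Types}, $c_j\in H^{k+1}_\uloc$, $c_j'\in H^k_\uloc$ and
$\Theta,\Xi\in H^{k+2}_\uloc$ are smooth in $(t,w)$. Neither $\Delta_F$ nor
$\partial_uY$ has a term of order zero, so both send $\chi_i$ to functions of
compact support. The remaining claims now follow from (W1) and the chain rule.
\end{proof}

\subsection{Short time existence with finite regularity}

Let $P_0$ and $B_0$ be the values of $P$ and $B$ at $(t,w)=0$.

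\begin{Lem}\label{Iso}
{\rm(i)} $P_0:Z\to X_1$ is an isomorphism, and $B_0-\Delta P_0:Z\to X_{-1}$ is
compact.

{\rm(ii)} There is a bounded operator $R:Z\to X_1$ of finite rank such that both
$B_0+R:Z\to X_{-1}$ and $(B_0+R)\circ\dd\pi(0):E\to X_0$ are isomorphisms.
\end{Lem}

\begin{proof}
Varying $u$ in the direction $z$ varies $F$ by a field with normal part $J\nabla z$
and with tangential part pointwise linear in $\dd z$. The resulting variation of
$\Delta_F$ involves at most three derivatives of $z$. So by Lemma \ref{Var},
\[
B_0(0,z)=-\Delta^2z+\rho^{-4}\textstyle\sum_{j=1}^3e_j\nb^jz
\]
with smooth coefficients $e_j$. Since $j^la_i\to0$ for every $l$, they converge on
$S_i$, with all derivatives, to the corresponding coefficients for the cone $C_i$
in Euclidean space. These are zero by Lemma \ref{Var}, because $\theta$ and $\psi$
are constant there. By (W2), $B_0(0,\cdot)+\Delta^2$ is therefore compact, both as
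an operator $H^{k+3}_{\gamma-1}\to X_{-1}$ and as an operator
$H^{k+4}_\gamma\to X_0$. The operator
$P_0(0,\cdot)+\Delta=\Lambda:H^{k+3}_{\gamma-1}\to X_1$ is compact too.

The space $H^{k+3}_{\gamma-1}$ has codimension $2mn+n$ in $Z$, and
$H^{k+4}_\gamma$ has codimension $2mn+\dim\mathfrak b+n$ in $E$. So
$B_0-\Delta P_0$ is compact, and \eqref{Index} gives
\begin{align*}
\operatorname{ind}P_0&=(2mn+n)+(-n-2mn)=0,\\
\operatorname{ind}B_0&=(2mn+n)+(-n-2mn)+0=0,\\
\operatorname{ind}\bigl(B_0\circ\dd\pi(0)\bigr)
&=(2mn+\dim\mathfrak b+n)+(-2mn-\dim\mathfrak b)+(-n)=0.
\end{align*}

Suppose that $P_0(\eta,z)=0$. As $z+\eta\cdot\Xi\in X_1$, Lemma \ref{Energy} gives
$z+\eta\cdot\Xi=0$. On $S_i$ we have $z=\text{const}+o(r)$ and
$\eta\cdot\Xi=\text{const}-\omega'(\eta_i,\iota_i)+o(r)$. So the linear function
$\omega'(\eta_i,\cdot)$ vanishes on $C_i$, whence $\eta=0$ and $z=0$. This proves
(i).

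Since $X_1$ is dense in $X_{-1}$, it contains a complement of the range of $B_0$.
Let $R$ be a projection of $Z$ onto $\ker B_0$, followed by an isomorphism onto this
complement. Then $B_0+R$ is an isomorphism. The operator $(B_0+R)\circ\dd\pi(0)$ is
injective and has index zero, so it is an isomorphism as well.
\end{proof}

\begin{Prop}\label{Existence}
For some $T>0$, equation \eqref{Scalar} has a solution
\[
w\in C([0,T];E)\cap C^\infty((0,T);E)
\]
with $w(0)=0$ and $(\dot\xi,\dot u)\in L^2(0,T;Z)$.
\end{Prop}

\begin{proof}
Our unknown is
\[
y=Y(t,w)+R\pi(w)\in X_0,\qquad y_0=Y(0,0).
\]
By Lemma \ref{Iso}(ii) and the inverse function theorem, this relation defines $w$
as a smooth function of $(t,y)$ near $(0,y_0)$. Shrink the neighbourhood so that
$P$, $B+R$ and $\Lambda-\Delta_F:X_1\to X_{-1}$ are invertible on it, and consider
\begin{equation}\label{Quasi}
\dot y=(B+R)P^{-1}\bigl(y-R\pi(w)\bigr)+\partial_tY,\qquad y(0)=y_0.
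\end{equation}
Here $\partial_tY$ is taken at fixed $w$, and all coefficients are evaluated at
$(t,w(t,y))$. By Proposition \ref{Smooth}, this equation has the form required in
Proposition \ref{Abstract}, with
\[
\mathcal A=(B+R)P^{-1},\qquad f=\partial_tY-\mathcal AR\pi(w).
\]
By Lemma \ref{Iso}(i), $\mathcal A_0-\Delta:X_1\to X_{-1}$ is compact. Weak
compactness of the unit ball of $X_1$ then gives
$\|(\mathcal A_0-\Delta)y\|_{X_{-1}}\leq\epsilon\|y\|_{X_1}+C_\epsilon\|y\|_{X_0}$
for every $\epsilon>0$. So \eqref{Garding} follows from Lemma \ref{Energy}, and
Proposition \ref{Abstract} provides a solution $y$. The curve $w(t)=w(t,y(t))$ in
$E$ starts at $0$, is continuous on $[0,T]$, and is smooth on $(0,T)$.

The chain rule gives $\dot y=(B+R)(\dot\xi,\dot u)+\partial_tY$. Compare this with
\eqref{Quasi}. Since $B+R$ is injective on $Z$, for almost every $t$ we have
\[
(\dot\xi,\dot u)=P^{-1}\bigl(y-R\pi(w)\bigr)=P^{-1}Y.
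\]
Thus $(\dot\xi,\dot u)\in L^2(0,T;Z)$, and
$(\Lambda-\Delta_F)(\dot u+\dot\xi\cdot\Xi-\Theta)=0$. As $\Lambda-\Delta_F$ is
injective on $X_1$, equation \eqref{Scalar} holds for almost every $t$. By
continuity it holds for all $t\in(0,T)$.
\end{proof}

\subsection{Spatial regularity of the flow}

Let $w=(\xi,b,v)$ be the solution just found and $F(t,\cdot)$ the corresponding
family of Lagrangians. Define
\begin{equation}\label{Data}
\Upsilon_i^t=\Psi_{\xi(t)}\circ\Upsilon_i\circ e^{b_i(t)},\qquad
x_i(t)=\Upsilon_i^t(0),\qquad A_i(t)=\dd\Upsilon_i^t(0).
\end{equation}
Each $\Upsilon^t_i$ is a Darboux chart, and $A_i(t)$ is unitary by Lemma
\ref{Move}.

\begin{Lem}\label{Interior}
The map $F$ is smooth on $(0,T)\times L$. For $t\in(0,T)$, the Lagrangian
$F(t,\cdot)$ has conical singularities at the $x_i(t)$, with cones $C_i$,
isomorphisms $A_i(t)$ and any rate $\gamma'\in(2,\gamma)$.
\end{Lem}

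\begin{proof}
On $S_i$, equation \eqref{Scalar} reads
$\partial_tU=\mathsf N(r,\sigma,\xi(t),\dot\xi(t),j^2U)$ with $\mathsf N$ smooth up
to $r=0$. It is uniformly parabolic by Lemma \ref{Var}. Fix $t_0\in(0,T)$, and for
small $\lambda>0$ consider
\[
U_\lambda(t,\sigma,r)=\lambda^{-2}U(t_0+\lambda^2t,\sigma,\lambda r),
\qquad|t|<1,\quad\tfrac12<r<2.
\]
These functions solve parabolic equations whose nonlinearities are smooth uniformly
in $\lambda$. Since $w$ is $C^1$ near $t_0$ with values in $E$, both $j^4U_\lambda$
and $\partial_tj^4U_\lambda$ are uniformly bounded. So the first spatial derivatives
of $U_\lambda$ solve linear parabolic equations with uniformly H\"older
coefficients. Interior Schauder estimates \cite[Ch.~8]{Krylov}, applied repeatedly,
bound all their derivatives on a smaller set. Thus $|\nb^jU|=O(r^2)$ at time $t_0$
for all $j\geq1$. The same argument without rescaling shows that $u$ is smooth on
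$(0,T)\times L$.

Near $r=0$ we have $\dd(U-q_{b_i})=\dd(a_i+v)\in H^0_\gamma$, so (W3) gives
$|\nb^j(U-q_{b_i})|=O(r^{\gamma'})$ for all $j\geq1$. Therefore
$(\Upsilon_i^t)^{-1}F=e^{-b_i}\Phi_i(\dd U)$ differs from
$e^{-b_i}\Phi_i(\dd q_{b_i})$ by $O(r^{\gamma'-1})$, with all derivatives. The
latter map is a diffeomorphism of $C_i'$ that commutes with dilations.
Reparametrizing the end by its inverse gives \eqref{Cone}.
\end{proof}

The improvement of the rate is an elliptic statement about a single time. The
argument is Joyce's \cite[\S5]{J1}, with an error $O(r)$ allowed in the angle.

\begin{Lem}\label{Decay}
Let $F$ be as in Definition \ref{CS}, and suppose that
$\theta(F)=\mathrm{const}+O(r)$ on $S_i$. Then the rate $\nu_i$ can be replaced by
any $\mu\in(2,3)$ with $(2,\mu]\cap\mathcal D_i=\emptyset$.
\end{Lem}

\begin{proof}
Choose $\mu'\in(\mu,3)$ with $(2,\mu']\cap\mathcal D_i=\emptyset$. Suppose that $F$
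has rate $\nu<\mu$ at $x_i$, and let $a$ be its potential from Lemma \ref{Nbhd}. As
in \S\ref{Smoothness}, $\theta(F)$ is a smooth function of $(r,\sigma,j^2a)$. Expand
it about $r=0$, $j^2a=0$. By Lemma \ref{Var},
\[
\theta(F)=\mathrm{const}+\Delta_{C_i}a+O(r+r^{2\nu-4}).
\]
We also have $\Delta_Fa=\Delta_{C_i}a+O(r^{2\nu-4})$, and $\Delta_Fa\to0$ as
$r\to0$. The hypothesis now gives $\Delta_Fa=O(r+r^{2\nu-4})$. By Theorem
\ref{Fredholm}(ii), $\chi_ia\in H^2_\delta$ for every
$\delta<\min\{\mu',2\nu-2\}$. By (W3), $F$ has every rate between $2$ and this
minimum. The map $\nu\mapsto2\nu-2$ doubles $\nu-2$, so we reach $\mu$ in finitely
many steps.
\end{proof}

\subsection{What happens at the initial time?}

This subsection is not needed for Theorem \ref{Main}. It shows that the exponent in
$\dot\xi\in L^2(0,T)$ cannot be raised. We consider arbitrary flows with conical
singularities $x_i(t)$ and cones $C_i$ such that
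\begin{equation}\label{Mild}
\begin{gathered}
F(t,\cdot)\to F_0\text{ uniformly and in }C^1_{\rm loc}\text{ as }t\to0,\\
\operatorname{Vol}\bigl(F(t,L)\cap B_r(x_i(t))\bigr)\leq Cr^m
\text{ for all small }t,r.
\end{gathered}
\end{equation}
These conditions hold for our flow. They also hold for flows in the spaces
$\mathcal D^{k,p}_{\boldsymbol\mu}$ of \cite[\S5.2]{B} with $k$ and $p$ large.
Indeed, by interpolation, $\rho^{-2}\nb u$ and $\rho^{-2}\nb^2u$ are then continuous
in $t\in[0,T)$ for the uniform norm.

\begin{Prop}\label{Sharp}
Let $p>2$. Any $F_0$ as in \S\ref{Setup} can be changed near $x_1$, keeping the
$x_i$, $A_i$ and $C_i$, so that no flow starting from it and satisfying \eqref{Mild}
has $x_1,\dots,x_n\in W^{1,p}(0,T)$.
\end{Prop}

\begin{proof}
Let $r\varphi(\sigma)$ be a nonzero linear function on $C_1$, and let
$2<\nu<\frac52-\frac1p$. Using a cut-off at small $r$, replace $a_1$ near $r=0$ by
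$f=r^\nu\varphi$. Embed a relatively compact neighbourhood of $\overline{F_0(L)}$
isometrically in some $\R^N$, with bounded second fundamental form. Suppose that a
flow as in the statement exists, and put
\[
\mathcal G_t(x,\tau)=\int_{F(t,L)}(4\pi\tau)^{-m/2}e^{-|x'-x|^2/4\tau}\,\dd V(x').
\]
The normal velocity differs from the mean curvature in $\R^N$ by a bounded vector.
So Huisken's monotonicity formula \cite{Huisken} gives
$\mathcal G_t(x,\tau)\leq e^{Ct}\mathcal G_0(x,t+\tau)$. The singular points do not
contribute: by \eqref{Mild}, cutting off at distance $\lambda$ from $x_i(t)$ costs
$O(\lambda^{m-2}+\lambda^{m-1}|\dot x_i|)$ per unit time. Take $x=x_1(t)$ and let
$\tau\to0$. The left hand side tends to the density $\mathsf d$ of $C_1$. Since
$F_0(L)$ has bounded area ratios, $|\partial_x\mathcal G_0(x,t)|\leq Ct^{-1/2}$, and
we obtain
\begin{equation}\label{Lower}
\mathsf d\leq\mathcal G_0(x_1,t)+Ct^{-1/2}|x_1(t)-x_1|+Ct.
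\end{equation}

Up to an error $O(t^{1/2})$, we may compute $\mathcal G_0(x_1,t)$ in the Euclidean
metric of the chart $\Upsilon_1$. After dilation by $t^{-1/2}$ it becomes the
Gaussian area of $\Phi_1(\epsilon\,\dd f)$ over a region $r<ct^{-1/2}$, where
$\epsilon=t^{(\nu-2)/2}$. Expand the integrand to second order in $\epsilon$. The
remainder is at most $C\epsilon^3(1+r)^Ce^{-r^2/8}$. A minimal cone is a critical
point of the Gaussian area, so
\[
\mathcal G_0(x_1,t)=\mathsf d+\tfrac12Q\,t^{\nu-2}+o(t^{\nu-2}),
\]
where $Q$ is the second variation in the direction $J\nabla f$. Using the cone
metric, and writing $\dd\mathsf m=(4\pi)^{-m/2}e^{-r^2/4}\dd V$, we have
\begin{align*}
Q&=\int_{C_1}\bigl(|\nabla^2f|^2+\mathrm{Ric}(\nabla f,\nabla f)
-\tfrac12|\nabla f|^2\bigr)\,\dd\mathsf m\\
&=\int_{C_1}\bigl((\Delta_{C_1}f-\tfrac12r\partial_rf)^2-|\nabla f|^2\bigr)
\,\dd\mathsf m
\end{align*}
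by the Gauss equation and Bochner's formula. This is the Hamiltonian second
variation formula of Li and Zhang \cite{LZ} and Yang \cite{Yang}. All boundary terms
at the vertex are $O(r^m)$, and so vanish.

For $\nu=2$, the identity $\Delta_{h_1}\varphi=-(m-1)\varphi$ shows that $Q$ is a
positive multiple of the $\mathsf m$-average of $(m+1-r^2)^2-(m+3)r^2$. The averages
of $r^2$ and $r^4$ are $2m$ and $4m(m+2)$, so this average is $1-m^2<0$. Fix $\nu$ so
close to $2$ that still $Q<0$. Then \eqref{Lower} gives
$|x_1(t)-x_1|\geq ct^{\nu-3/2}$ for small $t$. But $x_1\in W^{1,p}(0,T)$ implies
$|x_1(t)-x_1|\leq Ct^{1-1/p}$, and $1-\frac1p>\nu-\frac32$. This is a contradiction.
\end{proof}

Such $F_0$ exist. In the hypersurface $\{z_1z_2z_3=z_4(1-z_4)\}\subset\C^4$, with
the induced metric and the residue volume form, the Lagrangian
$\{|z_1|=|z_2|=|z_3|,\ 0<z_4<1\}$ has two singular points. Both are modelled on the
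Harvey--Lawson cone in $\C^3$, which is stable \cite[\S3.2]{J2}.

\subsection{The main result}

\begin{Thm}\label{Main}
Let $(M,J,\omega,\Omega)$ be an almost Calabi--Yau manifold of dimension $m\geq3$.
Let $F_0:L\to M$ be a Lagrangian with conical singularities at $x_1,\dots,x_n$, with
stable special Lagrangian cones $C_1,\dots,C_n$ and isomorphisms $A_1,\dots,A_n$.
Then there exist $T>0$ and, for $0\leq t<T$, points $x_i(t)\in M$, unitary
isomorphisms $A_i(t):\C^m\to T_{x_i(t)}M$ and Lagrangian embeddings
$F(t,\cdot):L\to M$ with the following properties.
\begin{itemize}
\item[{\rm(i)}] The families $x_i$, $A_i$ and $F$ are continuous up to $t=0$, with
initial values $x_i$, $A_i$ and $F_0$. They are smooth for $t\in(0,T)$, and hence
locally $W^{1,p}$ there for every $p$. Moreover $x_i\in W^{1,2}(0,T)$.
\item[{\rm(ii)}] The family $F$ evolves by generalized Lagrangian mean curvature
flow.
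\item[{\rm(iii)}] For $t\in(0,T)$, $F(t,\cdot)$ has conical singularities at the
$x_i(t)$, with cones $C_i$ and isomorphisms $A_i(t)$. It satisfies \eqref{Cone} for
all rates $\mu_i\in(2,3)$ with $(2,\mu_i]\cap\mathcal D_i=\emptyset$.
\end{itemize}
\end{Thm}

\noindent The exceptional sets $\mathcal E_{\Sigma_i}$ of \cite{B} contain the
$\mathcal D_i$, so (iii) covers all the rates stated there.

\begin{proof}
Take $w$ from Proposition \ref{Existence}, define $F$ as in \S\ref{Setup}, and define
$x_i(t)$ and $A_i(t)$ by \eqref{Data}. Part (i) follows from Proposition
\ref{Existence} and Lemma \ref{Interior}. Part (ii) holds because \eqref{Scalar}
implies \eqref{Flow}. For (iii), fix $t\in(0,T)$. Since $\dot w(t)\in E$, we have
$\dot u=\text{const}+O(r^2)$ on each end. Also $\Xi=\text{const}+O(r)$ there. So
\eqref{Scalar} gives $\theta(F(t,\cdot))=\text{const}+O(r)$ on each end, and (iii)
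follows from Lemmas \ref{Interior} and \ref{Decay}.
\end{proof}

\end{document}
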